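# Flexible ultrafilters that are not good, in ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malliaris and Shelah used a measurable cardinal to construct regular ultrafilters that are flexible (equivalently, OK) but not good. We construct such ultrafilters in ZFC on every regular uncountable cardinal $\lambda$, including $\aleph_1$. In our examples the nonstandard integers have coinitiality $\lambda$. In the other direction, we prove that $2^\kappa$-flexibility forces this coinitiality to exceed $\kappa$. Under GCH the two theorems determine exactly which coinitialities are compatible with a given degree of flexibility.

## 1. Introduction

### Definitions

Let $U$ be an ultrafilter on an infinite set $I$. We write $[\varphi]$ for $\{t\in I:\varphi(t)\}$; for example, $[f>k]=\{t:f(t)>k\}$. A function $f:I\to\omega$ is *unbounded* if $[f>k]\in U$ for all $k<\omega$. Such functions exist exactly when $U$ is countably incomplete. Let $\kappa$ be an infinite cardinal.

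* $U$ is *regular* if it contains a family of $|I|$ sets such that each $t\in I$ lies in only finitely many of them.
* $U$ is *$\kappa$-flexible* if it is countably incomplete and for every unbounded $f$ there is $S:I\to[\kappa]^{<\omega}$ such that $|S(t)|\le f(t)$ for all $t$ and $[\xi\in S]\in U$ for all $\xi<\kappa$.
* $U$ is *$\kappa$-good* if, whenever $\mu<\kappa$ and $A_u\in U$ for $u\in[\mu]^{<\omega}$, there are $B_i\in U$ for $i<\mu$ with $\bigcap_{i\in u}B_i\subseteq A_u$ for all nonempty $u$. This is equivalent to the usual definition by multiplicative refinements.
* For countably incomplete $U$, $\operatorname{lcf}(U)=\operatorname{lcf}(\aleph_0,U)$ is the coinitiality of the nonstandard part of $(\omega,<)^I/U$. It is a regular uncountable cardinal, at most $2^{|I|}$.

An ultrafilter on $\lambda$ is *flexible* if it is $\lambda$-flexible, and *good* if it is $\lambda^+$-good. Flexibility was introduced by Malliaris [M] in the study of Keisler's order. For countably incomplete ultrafilters, $\kappa$-flexible is equivalent to Kunen's earlier notion $\kappa$-OK [K2]; see [MS2].

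### Previous results

Good regular ultrafilters are flexible. The problem of separating OK from good goes back to Dow [D]. The best previous results I know of are due to Malliaris and Shelah.

1. If $\kappa$ is measurable and $2^\kappa\le\lambda=\lambda^\kappa$, there is a regular flexible ultrafilter on $\lambda$ that is not $(2^\kappa)^+$-good [MS2, Theorem 6.4].
2. If $\kappa$ is measurable and $\lambda>\kappa$, there is a regular flexible ultrafilter on $\lambda$ that is not $\kappa^{++}$-good [MS1, §7].
3. Above a supercompact cardinal there are further examples, including ones that saturate all simple theories [MS3].

All three need a measurable cardinal below $\lambda$. The usual ZFC way to prevent goodness is to pass through a quotient Boolean algebra with a small chain condition. That method also destroys flexibility, unless the ultrafilter chosen on the quotient is countably complete; see [MS1, §5], [MS4, §7] and [U].

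A related question is whether a flexible ultrafilter on $\lambda$ must satisfy $\operatorname{lcf}(U)\ge\lambda^+$, as a good regular one does. This is left undecided in the table of implications in [MS2, §4]. It was shown in [MS1, §4] that flexibility implies the weaker property of saturating all stable theories.

### New results

Theorems A and B are theorems of ZFC.

**Theorem A.** *Let $\kappa$ be regular and uncountable, and let $\lambda\ge\kappa$. There is a regular ultrafilter $U$ on $\lambda$ that is $\kappa$-flexible and $\kappa$-good and has $\operatorname{lcf}(U)=\kappa$. In particular, $U$ is not $\kappa^+$-good.*

**Theorem B.** *Let $\kappa$ be infinite. If $U$ is $2^\kappa$-flexible, then $\operatorname{lcf}(U)>\kappa$.*

The case $\kappa=\lambda$ of Theorem A gives the main application.

**Corollary C.** *On every regular uncountable $\lambda$ there is a regular ultrafilter $U$ that is flexible but not good. Moreover, for every infinite structure $M$ in a countable language, $M^\lambda/U$ is $\lambda$-saturated, and it is $\lambda^+$-saturated if and only if $\operatorname{Th}(M)$ is stable.*

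Under GCH, each theorem shows that the other is optimal.

**Corollary D.** *Assume GCH. Let $\aleph_0\le\mu\le\lambda$, and let $\theta\le\lambda^+$ be regular and uncountable. There is a regular $\mu$-flexible ultrafilter $U$ on $\lambda$ with $\operatorname{lcf}(U)=\theta$ if and only if $\theta\ge\mu$.*

The question about $\operatorname{lcf}$ also gets an answer in ZFC for two large classes of cardinals.

**Corollary E.** *The statement "every flexible ultrafilter $U$ on $\lambda$ has $\operatorname{lcf}(U)\ge\lambda^+$" is false for every regular uncountable $\lambda$ and true for every singular strong limit $\lambda$.*

**Scope.** Corollary C removes the large cardinal from the existence of flexible ultrafilters that are not good. It gives the conclusion of result 2 for $\lambda=\kappa^+$ and *every* infinite $\kappa$. When $\lambda>\kappa^+$, result 2 also gives a failure of $\lambda$-goodness, and I do not obtain that in ZFC. In particular, I do not settle in ZFC the stronger form in which Dow posed the problem, namely $\alpha^+$-OK but not $\alpha^+$-good [MS3, Question 5.16]. Theorem B shows that under GCH a small value of $\operatorname{lcf}$ cannot witness that stronger separation.

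**Method.** Theorem A uses the method of independent functions of Kunen [K1] and Shelah [S, VI.3]. Lemma 3.1, the successor step and the computation of the coinitiality are adapted from those sources. The usual construction with $\kappa$-valued functions runs for more than $\kappa$ steps in order to decide every subset of $I$. The new point is Lemma 3.2, which lets the construction finish in exactly $\kappa$ steps. It reflects dense sets of conditions to small subposets, an idea reminiscent of constructions of remote points [vD].

## 2. A standard lemma

We include the short proof of the following well-known fact.

**Lemma 2.1.** *If $U$ is countably incomplete and $\kappa^+$-good, then $U$ is $\kappa$-flexible and $\operatorname{lcf}(U)>\kappa$.*

*Proof.* Let $f_\alpha$, $\alpha<\kappa$, be any unbounded functions. For $u\in[\kappa]^{<\omega}$ put
$$A_u=[f_0\ge |u|]\cap\bigcap_{\alpha\in u}[f_\alpha>|u|]\in U.$$
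Take $B_\alpha\in U$ as in the definition of goodness, and let $S(t)=\{\alpha:t\in B_\alpha\}$. Every nonempty finite $u\subseteq S(t)$ satisfies $t\in A_u$, so $|S(t)|\le f_0(t)$. Since $f_0$ was arbitrary, $U$ is $\kappa$-flexible.

The function $f(t)=|S(t)|$ is unbounded. If $t\in B_\alpha$, then $t\in A_{S(t)}$, so $f(t)<f_\alpha(t)$. Hence the $f_\alpha$ are not coinitial. ∎

## 3. Proof of Theorem A

Fix a regular uncountable $\kappa\le\lambda$. All filters are proper. For a filter $D$ on $I$, a set is *$D$-null* if its complement is in $D$, and *$D$-positive* otherwise. We write $A\subseteq_D B$ if $A\setminus B$ is $D$-null.

### 3.1. Setup

Let $P$ be the set of finite partial functions from $\kappa$ to $\kappa$. For $\alpha<\kappa$ let
$$P_\alpha=\{p\in P:\operatorname{dom}p\subseteq[\alpha,\kappa)\}.$$
We work on the index set $I=[\lambda]^{<\omega}\times P$, which has size $\lambda$.

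For $\beta<\kappa$ define $g_\beta:I\to\kappa$ by $g_\beta(w,p)=p(\beta)$ if $\beta\in\operatorname{dom}p$, and $g_\beta(w,p)=0$ otherwise. For $p\in P$ put
$$N_p=\{t\in I:g_\beta(t)=p(\beta)\text{ for all }\beta\in\operatorname{dom}p\}.$$
Then $N_\emptyset=I$. If $p\cup q$ is a function, then $N_p\cap N_q=N_{p\cup q}$. Otherwise $N_p\cap N_q=\emptyset$.

Call a filter $D$ on $I$ *$\alpha$-free* if $N_p$ is $D$-positive for every $p\in P_\alpha$. The union of a chain of $\alpha$-free filters is $\alpha$-free. So every $\alpha$-free filter extends to a maximal $\alpha$-free filter.

Let $F$ be the filter generated by the sets $\{(w,p):\zeta\in w\}$ for $\zeta<\lambda$. Each point of $I$ lies in finitely many of these sets, so every ultrafilter extending $F$ is regular. Since $(w,p)\in N_p$ for all $w$, the filter $F$ is $0$-free.

Say that $p$ *decides $A$ modulo $D$* if $N_p\subseteq_D A$ or $N_p\subseteq_D I\setminus A$. If $p$ decides $A$, so does every extension of $p$.

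**Lemma 3.1.** *Let $D$ be a maximal $\alpha$-free filter.*

*(a) If $A$ is $D$-positive, then $N_r\subseteq_D A$ for some $r\in P_\alpha$.*

*(b) For every $A\subseteq I$, every $p\in P_\alpha$ has an extension in $P_\alpha$ that decides $A$ modulo $D$.*

*(c) If $C_\xi\in D$ for all $\xi<\kappa$, then $C=\{t:t\in C_{g_\alpha(t)}\}$ belongs to $D$.*

*Proof.* (a) Suppose $N_r\setminus A$ is $D$-positive for all $r\in P_\alpha$. Then $D\cup\{I\setminus A\}$ generates an $\alpha$-free filter. By maximality $I\setminus A\in D$, a contradiction.

(b) If $N_p\cap A$ is $D$-null, then $p$ decides $A$. Otherwise (a) gives $r\in P_\alpha$ with $N_r\subseteq_D N_p\cap A$. Since $N_r$ is $D$-positive, it meets $N_p$. So $p\cup r\in P_\alpha$, and $N_{p\cup r}\subseteq_D A$.

(c) If $C\notin D$, then (a) gives $r\in P_\alpha$ such that $N_r\cap C$ is $D$-null. Extending $r$, we may assume $\alpha\in\operatorname{dom}r$. But then $N_r\cap C=N_r\cap C_{r(\alpha)}$, which is $D$-positive. ∎

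### 3.2. The limit step

Let $\gamma<\kappa$ be a nonzero limit ordinal. Let $\langle D_\alpha:\alpha<\gamma\rangle$ be an increasing sequence of filters such that each $D_\alpha$ is $\alpha$-free. For $\alpha<\gamma$ put
$$Q^\gamma_\alpha=\{p\in P_\alpha:p\subseteq\gamma\times\gamma\}.$$
Both the coordinates and the values of these conditions lie below $\gamma$.

Call $A\subseteq I$ *$\gamma$-tame* if, for all sufficiently large $\alpha<\gamma$, every $p\in Q^\gamma_\alpha$ has an extension in $Q^\gamma_\alpha$ that decides $A$ modulo $D_\alpha$.

**Lemma 3.2.** *There is a $\gamma$-free filter $E\supseteq\bigcup_{\alpha<\gamma}D_\alpha$ that contains $A$ or $I\setminus A$ for every $\gamma$-tame set $A$.*

*Proof.* Let $\mathcal A$ be the family of $\gamma$-tame sets. It contains $I$ and is closed under complements. It is also closed under intersections: for large $\alpha$, extend a given condition first to decide $A$ and then to decide $B$, and the result decides $A\cap B$. So $\mathcal A$ is a Boolean subalgebra of $\mathcal P(I)$.

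Let $\mathcal J$ consist of those $A\in\mathcal A$ with the following property:

> $(*)$ For all sufficiently large $\alpha<\gamma$, no $p\in Q_\alpha^\gamma$ satisfies $N_p\subseteq_{D_\alpha}A$.

We claim that $\mathcal J$ is a proper ideal of $\mathcal A$ containing every set that is $D_\beta$-null for some $\beta<\gamma$.

Suppose $A$ is $D_\beta$-null and $\beta\le\alpha<\gamma$. Every $p\in Q_\alpha^\gamma$ satisfies $N_p\subseteq_{D_\alpha}I\setminus A$, so $A\in\mathcal A$. Since each such $N_p$ is $D_\alpha$-positive, $A$ satisfies $(*)$.

Clearly $\mathcal J$ is downward closed in $\mathcal A$, and $I\notin\mathcal J$. Now let $A,B\in\mathcal J$, and take any $\alpha$ large enough for the tameness of both sets and for $(*)$ for both sets. Suppose some $p\in Q^\gamma_\alpha$ has $N_p\subseteq_{D_\alpha}A\cup B$. Extend $p$ to $q\in Q^\gamma_\alpha$ deciding both $A$ and $B$. By $(*)$, both $N_q\cap A$ and $N_q\cap B$ are $D_\alpha$-null. Then $N_q$ is $D_\alpha$-null, contradicting $\alpha$-freeness. So $A\cup B\in\mathcal J$, and the claim is proved.

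Choose an ultrafilter $\mathcal V$ of the Boolean algebra $\mathcal A$ disjoint from $\mathcal J$. Let $E$ be the filter on $I$ that it generates. Then $E$ contains every $D_\alpha$, and it contains each $\gamma$-tame set or its complement.

It remains to show that $E$ is $\gamma$-free. Let $A\in\mathcal V$ and $q\in P_\gamma$. Since $A\notin\mathcal J$, there are $\alpha<\gamma$ and $p\in Q_\alpha^\gamma$ with $N_p\subseteq_{D_\alpha}A$. The domain of $p$ lies in $[\alpha,\gamma)$ and the domain of $q$ lies in $[\gamma,\kappa)$, so $p\cup q\in P_\alpha$. Hence $N_p\cap N_q$ is $D_\alpha$-positive, and it is contained in $A$ modulo $D_\alpha$. Therefore $A\cap N_q\ne\emptyset$. As $A\in\mathcal V$ was arbitrary, $N_q$ is $E$-positive. ∎

### 3.3. The construction

Fix a bijection $s:\kappa\to[\kappa]^{<\omega}$. For $\alpha<\kappa$ put
$$S_\alpha(t)=s(g_\alpha(t)),\qquad n_\alpha(t)=|S_\alpha(t)|.$$
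We define an increasing sequence $\langle D_\alpha:\alpha<\kappa\rangle$ in which each $D_\alpha$ is a maximal $\alpha$-free filter.

*Initial step.* Let $D_0$ be a maximal $0$-free filter extending $F$.

*Successor step.* Given $D_\alpha$, consider the family
$$D_\alpha\cup\{[\xi\in S_\alpha]:\xi<\kappa\}.$$
Let $q\in P_{\alpha+1}$ and $u\in[\kappa]^{<\omega}$, and put $r=q\cup\{(\alpha,s^{-1}(u))\}\in P_\alpha$. Then $N_r$ is $D_\alpha$-positive and $N_r\subseteq N_q\cap[u\subseteq S_\alpha]$. So the family generates an $(\alpha+1)$-free filter. Extend it to a maximal $(\alpha+1)$-free filter $D_{\alpha+1}$.

*Limit step.* At a nonzero limit $\gamma$, extend the filter $E$ of Lemma 3.2 to a maximal $\gamma$-free filter $D_\gamma$.

Let $U=\bigcup_{\alpha<\kappa}D_\alpha$.

**Claim 1.** *$U$ is a regular ultrafilter.*

*Proof.* Let $A\subseteq I$. By Lemma 3.1(b), for each $\alpha<\kappa$ and $p\in P_\alpha$ we can choose an extension $e(\alpha,p)\in P_\alpha$ of $p$ that decides $A$ modulo $D_\alpha$.

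Given $\delta<\kappa$, there are fewer than $\kappa$ pairs $(\alpha,p)$ with $\alpha<\delta$, $p\in P_\alpha$ and $p\subseteq\delta\times\delta$. Since $\kappa$ is regular, there is $\delta'$ with $\delta<\delta'<\kappa$ such that $e(\alpha,p)\subseteq\delta'\times\delta'$ for all these pairs.

Iterate $\delta\mapsto\delta'$ $\omega$ times, and let $\gamma$ be the supremum. Then $\gamma$ is a limit ordinal, and $\gamma<\kappa$ because $\kappa$ is regular and uncountable. For all $\alpha<\gamma$ and $p\in Q_\alpha^\gamma$ we have $e(\alpha,p)\in Q^\gamma_\alpha$. So $A$ is $\gamma$-tame, and $D_\gamma$ contains $A$ or $I\setminus A$.

Thus $U$ is an ultrafilter. It is regular because it extends $F$. ∎

**Claim 2.** *If $f:I\to\omega$ and $[f>k]\in D_\alpha$ for all $k<\omega$, then $[f>n_\alpha]\in D_\alpha$.*

*Proof.* Apply Lemma 3.1(c) with $C_\xi=[\,f>|s(\xi)|\,]$. ∎

**Claim 3.** *$U$ is $\kappa$-flexible and $\operatorname{lcf}(U)=\kappa$.*

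*Proof.* By the successor step, $[n_\alpha>k]\in D_{\alpha+1}$ for all $k$. So each $n_\alpha$ is unbounded. By Claim 2, $[n_\alpha>n_\beta]\in D_\beta$ whenever $\alpha<\beta$.

Let $f$ be unbounded. Since $\kappa$ has uncountable cofinality, a single $D_\alpha$ contains all the sets $[f>k]$. By Claim 2, $[f>n_\alpha]\in U$. So $\langle n_\alpha/U:\alpha<\kappa\rangle$ is strictly decreasing and coinitial in the nonstandard integers. As $\kappa$ is regular, $\operatorname{lcf}(U)=\kappa$.

For the same $f$ and $\alpha$, put $S(t)=S_\alpha(t)$ if $f(t)>n_\alpha(t)$, and $S(t)=\emptyset$ otherwise. Then $|S(t)|\le f(t)$ for all $t$. For each $\xi<\kappa$,
$$[\xi\in S]=[\xi\in S_\alpha]\cap[f>n_\alpha]\in U.$$
So $U$ is $\kappa$-flexible. ∎

**Claim 4.** *$U$ is $\kappa$-good.*

*Proof.* Let $\mu<\kappa$, and let $A_u\in U$ for $u\in[\mu]^{<\omega}$. There are fewer than $\kappa$ of these sets, so they all lie in a single $D_\alpha$. Put
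$$C_\xi=\bigcap\{A_u:u\subseteq s(\xi)\cap\mu\}.$$
This is a finite intersection, so $C_\xi\in D_\alpha$. By Lemma 3.1(c), $C=\{t:t\in C_{g_\alpha(t)}\}\in U$.

For $i<\mu$ let $B_i=C\cap[i\in S_\alpha]\in U$. Suppose $u\in[\mu]^{<\omega}$ is nonempty and $t\in\bigcap_{i\in u}B_i$. Then $u\subseteq s(g_\alpha(t))\cap\mu$ and $t\in C_{g_\alpha(t)}$, so $t\in A_u$. ∎

Finally, $U$ is not $\kappa^+$-good, by Claim 3 and Lemma 2.1. Transferring $U$ along a bijection from $I$ to $\lambda$ completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Let $U$ be a $2^\kappa$-flexible ultrafilter on a set $I$, and let $f_\alpha$, $\alpha<\kappa$, be unbounded. We must find an unbounded function that is strictly below every $f_\alpha$ modulo $U$. For uniformity of notation put $f_\kappa=f_0$.

The idea is to run a recursion of length $\kappa+1$ and to apply flexibility to the set of all its possible outcomes. Let $\Lambda$ be the set of all functions $x:\kappa+1\to\omega_1$. Then $|\Lambda|=\aleph_1^\kappa=2^\kappa$, so we may use $\Lambda$ in place of $2^\kappa$ in the definition of flexibility.

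By recursion on $\beta\le\kappa$ we choose an ordinal $r_\beta<\omega_1$, a function $n_\beta:I\to\omega$ and a function $S_\beta:I\to[\Lambda]^{<\omega}$. For $\beta\le\kappa+1$ write
$$\Lambda_\beta=\{x\in\Lambda:x(\alpha)=r_\alpha\text{ for all }\alpha<\beta\}.$$
We require:

1. $n_\beta$ is unbounded, and $n_\beta(t)\le f_\beta(t)$ for all $t$.
2. $|S_\beta(t)|\le n_\beta(t)$ for all $t$, and $[x\in S_\beta]\in U$ for **every** $x\in\Lambda$.
3. For all $\alpha<\beta$ and all $t\in I$, if $S_\alpha(t)\cap\Lambda_{\beta+1}\neq\emptyset$, then $n_\beta(t)<n_\alpha(t)$.

Suppose the choices have been made below $\beta$, so that $\Lambda_\beta$ is defined.

**Choice of $r_\beta$.** For $t\in I$ put
$$Y(t)=\{\alpha<\beta:S_\alpha(t)\cap\Lambda_\beta\ne\emptyset\}.$$
If $\alpha<\alpha'$ are in $Y(t)$, then $\Lambda_\beta\subseteq\Lambda_{\alpha'+1}$, so requirement 3 at stage $\alpha'$ gives $n_{\alpha'}(t)<n_\alpha(t)$. Also $n_\alpha(t)\ge1$ for $\alpha\in Y(t)$, by requirement 2.

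Hence, for each $k<\omega$, at most $k$ ordinals $\alpha\in Y(t)$ have $n_\alpha(t)\le k$, and each of these has $|S_\alpha(t)|\le k$. So the set
$$R_k(t)=\{x(\beta):x\in S_\alpha(t)\cap\Lambda_\beta\text{ for some }\alpha<\beta\text{ with }n_\alpha(t)\le k\}$$
has at most $k^2$ elements, for every $t\in I$.

It follows that at most $k^2$ ordinals $\rho<\omega_1$ satisfy $[\rho\in R_k]\in U$, since any $k^2+1$ of these sets would have a common point. Letting $k$ vary excludes only countably many ordinals. So we can choose $r_\beta<\omega_1$ such that
$$[r_\beta\in R_k]\notin U\quad\text{for all }k<\omega.$$
This determines $\Lambda_{\beta+1}$.

**Choice of $n_\beta$ and $S_\beta$.** Put
$$m(t)=\min\{n_\alpha(t):\alpha<\beta,\ S_\alpha(t)\cap\Lambda_{\beta+1}\ne\emptyset\},$$
where $\min\emptyset=\infty$. Then $m(t)\ge1$ for all $t$. For each $k<\omega$,
$$[m\le k]=[r_\beta\in R_k]\notin U.$$
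Define $n_\beta(t)=\min\{f_\beta(t),\,m(t)-1\}$, with $\infty-1=\infty$. This function is unbounded and satisfies requirements 1 and 3. Applying $2^\kappa$-flexibility to $n_\beta$ gives $S_\beta$ satisfying requirement 2. This completes the recursion.

**Conclusion.** The sequence $r=\langle r_\beta:\beta\le\kappa\rangle$ is itself an element of $\Lambda$, and it lies in $\Lambda_{\kappa+1}$. Fix $\alpha<\kappa$. By requirement 2, $[r\in S_\alpha]\in U$. For each $t$ in this set, requirement 3 at stage $\kappa$ gives
$$n_\kappa(t)<n_\alpha(t)\le f_\alpha(t).$$
So the unbounded function $n_\kappa$ lies strictly below every $f_\alpha$ modulo $U$. Hence $\operatorname{lcf}(U)>\kappa$. ∎

## 5. Proofs of the corollaries

**Proof of Corollary C.** Take $U$ from Theorem A with $\kappa=\lambda$. It is regular, flexible, $\lambda$-good and not good, and $\operatorname{lcf}(U)=\lambda$. The statements about saturation follow from three published results, in which $M$ is an infinite structure in a countable language.

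* If $\lambda$ is uncountable and $U$ is countably incomplete and $\lambda$-good, then the ultrapower of $M$ by $U$ is $\lambda$-saturated (Keisler; see [CK, Theorem 6.1.8]).
* If $U$ is a regular flexible ultrafilter on $\lambda$ and $\operatorname{Th}(M)$ is stable, then $M^\lambda/U$ is $\lambda^+$-saturated [MS1, §4].
* If $U$ is a regular ultrafilter on $\lambda$ with $\operatorname{lcf}(U)\le\lambda$ and $\operatorname{Th}(M)$ is unstable, then $M^\lambda/U$ is not $\lambda^+$-saturated ([S, VI.4.8]; see also [MS1, §3.2]). ∎

For the remaining proofs, note that $\kappa$-flexibility implies $\mu$-flexibility for infinite $\mu\le\kappa$: replace $S(t)$ by $S(t)\cap\mu$.

**Proof of Corollary D.** If $\theta<\mu$, then $2^\theta=\theta^+\le\mu$. By Theorem B, every $\mu$-flexible ultrafilter has $\operatorname{lcf}(U)>\theta$.

If $\mu\le\theta\le\lambda$, apply Theorem A with $\kappa=\theta$.

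If $\theta=\lambda^+$, let $U$ be a countably incomplete $\lambda^+$-good ultrafilter on $\lambda$, which exists by [K1]. By Lemma 2.1 it is $\lambda$-flexible, hence regular, and $\lambda<\operatorname{lcf}(U)\le2^\lambda=\lambda^+$. ∎

**Proof of Corollary E.** For regular uncountable $\lambda$, Theorem A with $\kappa=\lambda$ gives a counterexample.

Let $\lambda$ be a singular strong limit and let $U$ be $\lambda$-flexible. By Theorem B, $\operatorname{lcf}(U)>\kappa$ for every infinite $\kappa<\lambda$. Since $\operatorname{lcf}(U)$ is regular and $\lambda$ is singular, $\operatorname{lcf}(U)\ge\lambda^+$. ∎
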